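\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{cond}[defi]{Condition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{thm}[defi]{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\uV}{\underline{V}}
\newcommand{\iso}{\simeq}
\newcommand{\real}{\operatorname{Re}}
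\newcommand{\Hc}[1]{\mathrm{H}^{#1}_{\mathrm{c}}}
\newcommand{\sF}[1]{{}^{\mathcal{L}}#1}
\newcommand{\dF}[1]{{}^{\mathsf{L}}#1}
\newcommand{\Sol}{\mathcal{S}ol^{\mathrm{E}}}
\newcommand{\convs}{\mathbin{\overset{*}{\otimes}}}
\newcommand{\conv}{\mathbin{\overset{+}{\otimes}}}

\title[Pure Gaussian type and real Legendre transforms]{Enhanced sheaves of pure Gaussian type and real Legendre transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of C.~Sabbah and A.~Hohl, the Fourier--Laplace transform preserves the Stokes matrices of a system of pure Gaussian type with aligned parameters. We give a short proof of Hohl's sheaf-theoretic form of this result. The sheaf in question is a quotient of a constant sheaf, and we transform it in one real variable at a time. Both steps are instances of one elementary lemma on the real line, and no transition matrix has to be computed. The same proof covers a class of non-aligned parameters which contains the one treated by Hohl.
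\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Riemann--Hilbert correspondence of A.~D'Agnolo and M.~Kashiwara \cite{DK16} turns the Fourier--Laplace transform of holonomic D-modules into a topological operation (see \cite{KS16}). This operation, the enhanced Fourier--Sato transform, goes back to D.~Tamarkin \cite{Tam}. One can therefore find the Stokes data of a Fourier--Laplace transform by a computation with sheaves.

A basic case is that of systems of pure Gaussian type: connections on the affine line whose exponential factors at infinity are $-\frac{c}{2}z^2$, with $c$ in a finite set $C\subset\C^\times$. C.~Sabbah \cite[Theorem 4.2]{Sab16} showed that their Stokes data are preserved when the elements of $C$ have a common argument. His proof uses Stokes filtrations, blow-ups and a direct image theorem of T.~Mochizuki. A.~Hohl \cite[Theorem 10.1]{Ho22} proved the corresponding isomorphism of enhanced sheaves, deduced Sabbah's theorem, and treated certain non-aligned parameters by a further computation. He transforms exponential sheaves on four sectors, four half-lines and a point, by examining how these sets meet regions bounded by hyperbolas. He then assembles the results through four exact sequences and follows the transition matrices through the resulting diagrams. A third route is Mochizuki's general theory \cite{Moc18}. J.~Dou\c{c}ot and Hohl derived from it an algorithm, which they illustrate in the Gaussian case \cite{DH24}, and closed formulas for symmetric irregular classes \cite{DH26}.

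The purpose of this article is to prove Hohl's theorems using only proper base change and the cohomology of intervals.

There are two ideas. The first, in Section~\ref{sec:gauss}, is to present a Gaussian enhanced sheaf as a quotient of a constant sheaf with stalk $V$. Such a quotient is determined by one subspace of $V$ at each point. If the transform is again such a quotient, a computation of stalks identifies it globally, Stokes matrices included. The second idea, in Section~\ref{sec:fourier}, is to integrate over the two real coordinates separately. The phase is convex in the first coordinate, and its minimum is concave in the second, so all sublevel sets that occur are intervals or pairs of half-lines. Section~\ref{sec:aligned} carries out the computation, and Section~\ref{sec:general} records what it gives for non-aligned parameters. Ind-sheaves appear only in Section~\ref{sec:D}, where the results are translated to D-modules.

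Several ingredients are known. Encoding Gaussian Stokes data by filtrations of one vector space comes from \cite{Sab16}. Stokes filtrations are viewed as sheaves with an extra real variable in \cite[\S9.8]{DK16} and \cite{STWZ}. The link between the Fourier--Sato transform and the Legendre transform of a single convex function is in \cite[\S5.4]{KS16}; see also \cite[Proposition 4.2]{Sch}, where the concave case is noted. The completion of squares in \S\ref{sec:both} also underlies the coordinates of \cite[\S10.2]{Ho22}. Our contribution is the observation that each real partial transform already preserves the Stokes data (Proposition~\ref{prop:partial}), and its proof.

The results are as follows. Theorem~\ref{thm:aligned} is \cite[Theorem 10.1]{Ho22}, for all ranks and all values of the common argument. Theorem~\ref{thm:general} has the same proof and contains \cite[Theorem 11.2]{Ho22}, as well as the extension to several parameters indicated there. Corollaries~\ref{cor:aligned} and~\ref{cor:general} are the statements for D-modules.

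\section{Enhanced sheaves of pure Gaussian type}\label{sec:gauss}

Let $\kk$ be a field. We use the operations on sheaves of $\kk$-vector spaces from \cite[Chapter II]{KS90}. For a vector space $W$ and a locally closed set $Z$, we write $\underline{W}_Z$ for the constant sheaf on $Z$, extended by zero.

\subsection{Stokes data}
Let $C=\{c_1,\dots,c_n\}\subset\C^\times$. A direction $\theta_0$ is \emph{generic} if the numbers $\real(c_je^{2i\theta_0})$ are distinct. We then number $C$ so that they increase. Fix positive integers $\mathbf r=(r_1,\dots,r_n)$ and put $V=\bigoplus_j\kk^{r_j}$. \emph{Stokes data} are invertible block matrices $\sigma=(\sigma_k)_{k\in\Z/4\Z}$ acting on $V$, upper block-triangular for odd $k$ and lower block-triangular for even $k$, with $\sigma_4\sigma_3\sigma_2\sigma_1=1$.

Let $S_k\subset\C$ be the closed sector, vertex included, between the directions $\theta_0+(k-1)\frac\pi2$ and $\theta_0+k\frac\pi2$. On $\C\times\R$, with coordinates $(z,t)$, consider
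\[
\sM=\bigoplus_j\underline{\kk}^{\,r_j}_{\{t\geq\real(c_jz^2/2)\}}.
\]

\begin{defi}[{\cite[\S7]{Ho22}}]\label{def:gauss}
The \emph{enhanced sheaf of pure Gaussian type} $\cF_\sigma^{C,\theta_0,\mathbf r}$ is the sheaf on $\C\times\R$ with isomorphisms $\alpha_k$ to $\sM$ over $S_k\times\R$ such that $\alpha_{k+1}\alpha_k^{-1}=\sigma_k$ over $(S_k\cap S_{k+1})\times\R$.
\end{defi}

It is unique up to isomorphism, since morphisms of sheaves glue along finite closed covers. Lemma~\ref{lem:quotient} below constructs it.

\subsection{Quotients of a constant sheaf}
Suppose we are given a decomposition $V=\bigoplus_jV_j^{\epsilon\delta}$ for each pair of signs $\epsilon,\delta$, such that
\begin{equation}\label{eq:flags}
V_{\leq j}^{+\delta}=V_{\leq j}^{-\delta},\qquad V_{\geq j}^{\epsilon+}=V_{\geq j}^{\epsilon-}\qquad\text{for all }j,\epsilon,\delta.
\end{equation}
Here a subscript $\leq j$ or $\geq j$ denotes the sum of the summands with those indices. Call a family $q=(q_1,\dots,q_n)$ of real quadratic forms on $\R^2$ \emph{ordered} if
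\[
q_1(1,0)<\dots<q_n(1,0)\quad\text{and}\quad q_1(0,1)>\dots>q_n(0,1).
\]
For such a family and $(x,y,t)\in\R^3$, put
\begin{equation}\label{eq:K}
K_{(x,y,t)}=\bigoplus_{j\,:\,q_j(x,y)>t}V_j^{\epsilon\delta}\qquad\text{if }\epsilon x\geq0,\ \delta y\geq0.
\end{equation}
The index set is an initial segment of $\{1,\dots,n\}$ when $x=0$ and a final segment when $y=0$, so \eqref{eq:K} is unambiguous by \eqref{eq:flags}. A vector lying in $K$ at one point lies in $K$ at all nearby points, because the inequalities $q_j>t$ are strict. Hence these subspaces are the stalks of a subsheaf $K\subset\uV_{\R^3}$. We set
\[
\cF(q)=\uV_{\R^3}/K.
\]

Stokes data provide such decompositions. Put $g_1=1$ and $g_{k+1}=\sigma_kg_k$, which is consistent for $k\in\Z/4\Z$. Let $V_j^{\epsilon\delta}=g_k^{-1}(\kk^{r_j})$, where $k=1,2,3,4$ corresponds to $\epsilon\delta={++},{-+},{--},{+-}$. The triangularity of the $\sigma_k$ is exactly \eqref{eq:flags}. Note that these decompositions do not depend on $C$ or $\theta_0$.

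\begin{lemma}\label{lem:quotient}
Write $z=e^{i\theta_0}(x+iy)$ and $q_j(x,y)=\real(c_jz^2/2)$. Then $q$ is ordered and $\cF_\sigma^{C,\theta_0,\mathbf r}\iso\cF(q)$.
\end{lemma}
\begin{proof}
We have $q_j(1,0)=-q_j(0,1)=\frac12\real(c_je^{2i\theta_0})$, so $q$ is ordered. The sector $S_k$ is the $k$th quadrant. Over it, $g_k$ induces an isomorphism $\cF(q)\to\sM$, and $g_{k+1}g_k^{-1}=\sigma_k$.
\end{proof}

\section{Topological Fourier--Laplace transform}\label{sec:fourier}

Let $p_z$ and $p_w$ be the projections from $\C_z\times\C_w\times\R$ to $\C_z\times\R$ and $\C_w\times\R$. Let $\convs$ denote additive convolution with proper supports in the variable $t$. In the conventions of \cite[\S9]{Ho22}, the \emph{enhanced Fourier--Sato transform} is
\[
\sF{\cF}=\RR p_{w!}\big(\underline{\kk}_{\{t\geq\real zw\}}\convs p_z^{-1}\cF\big)[1].
\]

For a sign $s$ and a complex of sheaves $\cF$ on $\R^3$, define a partial transform by
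\[
T_x^s\cF=\RR p_!\tau^{-1}\cF,\qquad\tau(x,u,y,t)=(x,y,t+sxu),\quad p(x,u,y,t)=(u,y,t).
\]
Define $T_y^s$ in the same way for the second coordinate, with dual variable $v$. Put $\widehat\theta_0=\pi-\theta_0$ and use the coordinates
\begin{equation}\label{eq:coordinates}
z=e^{i\theta_0}(x+iy),\qquad w=e^{i\widehat\theta_0}(u+iv),\qquad\text{so that}\quad\real zw=-xu+yv.
\end{equation}

\begin{lemma}\label{lem:fubini}
For $\cF=\cF_\sigma^{C,\theta_0,\mathbf r}$ one has $\sF{\cF}\iso T_y^-T_x^+\cF[1]$.
\end{lemma}
\begin{proof}
On each line $\{z\}\times\R$, the sheaf $\cF$ is a direct sum of sheaves $\underline{\kk}_{[a,\infty)}$. So each stalk of $\underline{\kk}_{\{t>\real zw\}}\convs p_z^{-1}\cF$ is a sum of complexes $\RR\Gamma_{\mathrm c}([a,b);\kk)=0$. We may therefore replace $\{t\geq\real zw\}$ by $\{t=\real zw\}$ in the definition of $\sF{\cF}$. The convolution then becomes the inverse image of $\cF$ under $(z,w,t)\mapsto(z,t+xu-yv)$. Integrating first over $x$ and then over $y$ gives the claim, by base change.
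\end{proof}

\section{Aligned parameters}\label{sec:aligned}

\subsection{Main statement}
Put $\widehat c_j=-1/c_j$ and $\widehat C=\{\widehat c_1,\dots,\widehat c_n\}$, and attach the rank $r_j$ to $\widehat c_j$.

\begin{thm}[Hohl]\label{thm:aligned}
Suppose that the elements of $C$ have a common argument $\arg C$. Let $\theta_0=-\frac12\arg C$ and $\widehat\theta_0=\pi-\theta_0$. Then, for all ranks $\mathbf r$ and all Stokes data $\sigma$,
\[
\sF{\cF_\sigma^{C,\theta_0,\mathbf r}}\iso\cF_\sigma^{\widehat C,\widehat\theta_0,\mathbf r}\qquad\text{in }\mathrm D^{\mathrm b}(\kk_{\C\times\R}).
\]
\end{thm}

The following consequence is derived in Section~\ref{sec:D}, where its terms are recalled.

\begin{cor}[Sabbah]\label{cor:aligned}
With $C$ and $\theta_0$ as in the theorem, let $\cM$ be a D-module of pure Gaussian type $C$ with Stokes multipliers $\sigma$ for $\theta_0$. Then its Fourier--Laplace transform is of pure Gaussian type $\widehat C$ and has Stokes multipliers $\sigma$ for $\widehat\theta_0$.
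\end{cor}

Set $a_j=\real(c_je^{2i\theta_0})$ and $\widehat a_j=\real(\widehat c_je^{2i\widehat\theta_0})$. In the situation of the theorem, $a_j=|c_j|$ and $\widehat a_j=-1/|c_j|$. Thus
\begin{equation}\label{eq:monotone}
0<a_1<\dots<a_n\qquad\text{and}\qquad\widehat a_1<\dots<\widehat a_n<0.
\end{equation}
In particular, $\widehat\theta_0$ is generic for $\widehat C$ and induces the given numbering. The proof will use no property of $C$ and $\theta_0$ other than \eqref{eq:monotone}.

\subsection{Cohomology on a real line}\label{sec:line}
Consider two decompositions $V=\bigoplus_jV_j^+=\bigoplus_jV_j^-$ with a common flag $V_{\leq j}=V_{\leq j}^+=V_{\leq j}^-$. Let $f_1,\dots,f_n$ be real polynomials of degree two with $f_1(0)\geq\dots\geq f_n(0)$. Assume that they are all convex, in which case we put $d=0$, or all concave, in which case we put $d=1$. Let $x_j$ be the critical point of $f_j$, and let $m_j=f_j(x_j)$.

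Fix $t\in\R$. As in \eqref{eq:K}, define $\cG=\uV_\R/K$ by
\[
K_x=\bigoplus_{j\,:\,f_j(x)>t}V_j^\pm\qquad\text{if }\pm x\geq0.
\]
The quotient map induces a linear map
\[
\rho\colon V\to\Hc{d}(\R;\cG).
\]
For $d=0$ we use here that $V=\mathrm H^0(\R;\uV_\R)$ and that $\cG$ has compact support. For $d=1$ we use that $V=\Hc1(\R;\uV_\R)$.

\begin{lemma}\label{lem:line}
Assume that, for all $l<j$,
\begin{equation}\label{eq:star}
m_l\geq m_j\quad\text{if $d=0$ and $x_l<0$, or if $d=1$ and $x_j<0$.}
\end{equation}
Then $\RR\Gamma_{\mathrm c}(\R;\cG)$ is concentrated in degree $d$, and $\rho$ is surjective with kernel $\bigoplus_{j\,:\,m_j>t}V_j^+$.
\end{lemma}
\begin{proof}
Let $\cG_j\subset\cG$ be the image of the constant sheaf with stalk $V_{\leq j}$. Then $\cG_j/\cG_{j-1}$ is the constant sheaf on $Z_j=\{f_j\leq t\}$ with stalk $V_{\leq j}/V_{\leq j-1}$. The set $Z_j$ is as follows:
\[
\begin{array}{c|cc}
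& m_j\leq t & m_j>t\\\hline
d=0 & \text{a non-empty compact interval} & \varnothing\\
d=1 & \R & \text{two disjoint closed half-lines}
\end{array}
\]
So $\RR\Gamma_{\mathrm c}(Z_j;\kk)$ is $\kk[-d]$ if $m_j\leq t$, and zero otherwise. By the long exact sequences, each $\cG_j$ has cohomology only in degree $d$, and the spaces $\Hc d(\R;\cG_j)$ filter $\Hc d(\R;\cG)$. The map $\rho$ respects the filtrations. Its $j$th graded piece is an isomorphism if $m_j\leq t$ and has target zero otherwise. Hence $\rho$ is surjective, and its kernel has dimension $\sum_{m_j>t}\dim V_j^+$.

It remains to show that $\rho(V_j^+)=0$ when $m_j>t$.

\emph{Convex case.} We show that $V_j^+\subset K_x$ for every $x$. For $x\geq0$ this holds because $f_j(x)\geq m_j>t$. Let $x\leq0$ and $l\leq j$. If $x_l\geq0$, then $f_l(x)\geq f_l(0)\geq f_j(0)\geq m_j$. If $x_l<0$, then $f_l(x)\geq m_l\geq m_j$ by \eqref{eq:star}. In both cases $f_l(x)>t$, so $V_j^+\subset V_{\leq j}\subset K_x$.

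\emph{Concave case.} If $x_j\geq0$, then $f_j>t$ on some non-empty open interval $I\subset(0,\infty)$. The constant sheaf on $I$ with stalk $V_j^+$ maps to zero in $\cG$, and $\Hc1(I;\kk)\to\Hc1(\R;\kk)$ is an isomorphism. Thus $\rho(V_j^+)=0$. If $x_j<0$, then $m_l>t$ for all $l\leq j$ by \eqref{eq:star}. So $\Hc1(\R;\cG_j)=0$, and $\rho$ vanishes on all of $V_{\leq j}$.
\end{proof}

\subsection{Transform in one real variable}
Fix four decompositions of $V$ satisfying \eqref{eq:flags}.

\begin{prop}\label{prop:partial}
Let $q$ be an ordered family such that the numbers $q_j(1,0)$ are non-zero and have a common sign $s$. Put $d=0$ if $s=+$ and $d=1$ if $s=-$. Let $q_j'(u,y)$ be the critical value of $x\mapsto q_j(x,y)-sxu$. If the family of quadratic forms $q'$ is ordered, then
\[
T_x^s\cF(q)[d]\iso\cF(q'),
\]
with the same decompositions on both sides.
\end{prop}
\begin{proof}
The sheaf $\tau^{-1}\cF(q)$ is a quotient of $\uV_{\R^4}$. If $d=0$, then $p$ is proper on its support, and we apply $\RR p_*$ to the quotient map. If $d=1$, we apply $\RR p_![1]$. In both cases we get a morphism
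\[
\uV_{\R^3}\to T_x^s\cF(q)[d].
\]
Fix $(u,y,t)$ and a sign $\delta$ with $\delta y\geq0$. By base change, the stalk of the target at this point is $\RR\Gamma_{\mathrm c}(\R;\cG)[d]$ and the morphism induces $\rho$, where $\cG$ and $\rho$ are those of \S\ref{sec:line} for
\[
f_j(x)=q_j(x,y)-sxu,\qquad V_j^\pm=V_j^{\pm\delta},\qquad m_j=q_j'(u,y).
\]
Here $f_j(0)=y^2q_j(0,1)$ is non-increasing in $j$, as required.

We check \eqref{eq:star} for $u\geq0$. Each critical point $x_j$ is a strictly increasing affine function of $u$. (If the $q_j$ have no $xy$-term, as happens for aligned parameters, then all $x_j\geq0$ and there is nothing to check.) Let $l<j$, and suppose that the critical point named in \eqref{eq:star} is negative at $u$. Then it vanishes at some $u^*>u$, and
\[
q_l'(u^*,y)\geq q_l(0,y)\geq q_j(0,y)\geq q_j'(u^*,y).
\]
Indeed, for $d=0$ the first relation is an equality, and the last holds because $q_j'$ is a minimum. For $d=1$ the last is an equality, and the first holds because $q_l'$ is a maximum. Since $q'$ is ordered, the function $q_l'(\,\cdot\,,y)-q_j'(\,\cdot\,,y)$ is concave and is non-negative at $0$. Being non-negative at $u^*$, it is non-negative at $u\in[0,u^*]$. This is \eqref{eq:star}.

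Lemma~\ref{lem:line} therefore applies for $u\geq0$. For $u\leq0$ it applies after the substitution $(x,u)\mapsto(-x,-u)$, which preserves the hypotheses, exchanges $V_j^{+\delta}$ with $V_j^{-\delta}$, and changes $\rho$ at most by a sign. We conclude that $T_x^s\cF(q)[d]$ is a sheaf and a quotient of $\uV_{\R^3}$. The kernel has stalk
\[
\bigoplus_{j\,:\,q_j'(u,y)>t}V_j^{\epsilon\delta}\qquad\text{if }\epsilon u\geq0,\ \delta y\geq0.
\]
Two subsheaves of $\uV_{\R^3}$ with the same stalks are equal, so the quotient is $\cF(q')$.
\end{proof}

Exchanging the two coordinates, and the two signs $\epsilon,\delta$, while reversing the numbering $1,\dots,n$ preserves both \eqref{eq:flags} and the notion of an ordered family. Hence the proposition also holds for $T_y^s$, where $s$ is now the common sign of the $q_j(0,1)$.

\subsection{Transform in both variables}\label{sec:both}
\begin{proof}[Proof of Theorem~\ref{thm:aligned}]
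Use the coordinates \eqref{eq:coordinates} and the decompositions attached to $\sigma$. By Lemma~\ref{lem:quotient} and \eqref{eq:monotone}, the families $q_j=\real(c_jz^2/2)$ and $\widehat q_j=\real(\widehat c_jw^2/2)$ are ordered, and we must show that $\sF{\cF(q)}\iso\cF(\widehat q)$.

Write $c_je^{2i\theta_0}=a_j+ib_j$. (For aligned parameters $b_j=0$, but we do not use this.) Then $q_j=\frac{a_j}2(x^2-y^2)-b_jxy$ and $\widehat a_j=-a_j/(a_j^2+b_j^2)$. Since $a_j>0$, the first partial Legendre transform is
\[
q_j'(u,y)=\min_x\big(q_j(x,y)-xu\big)=-\frac{(u+b_jy)^2}{2a_j}-\frac{a_j}2y^2.
\]
It satisfies $q_j'(1,0)=-1/(2a_j)$ and $q_j'(0,1)=1/(2\widehat a_j)$. By \eqref{eq:monotone}, the family $q'$ is ordered and all $q_j'(0,1)$ are negative.

The second partial Legendre transform, $\max_y(q_j'(u,y)+yv)$, is the critical value of $z\mapsto\real(c_jz^2/2+zw)$. The only critical point is $z=-w/c_j$, so this value is $\widehat q_j(u,v)$. Lemma~\ref{lem:fubini} and two applications of Proposition~\ref{prop:partial} now give
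\[
\sF{\cF(q)}\iso T_y^-T_x^+\cF(q)[1]\iso T_y^-\cF(q')[1]\iso\cF(\widehat q).\qedhere
\]
\end{proof}

\section{A more general case}\label{sec:general}

\begin{cond}
We call a pair $(C,\theta_0)$ \emph{monotone} if it satisfies \eqref{eq:monotone}. Equivalently, $C$ lies in the half-plane $\real(ce^{2i\theta_0})>0$, the directions $\theta_0$ and $\widehat\theta_0=\pi-\theta_0$ are generic for $C$ and $\widehat C$, and $c\mapsto-1/c$ respects the numberings they induce.
\end{cond}

\begin{thm}\label{thm:general}
If $(C,\theta_0)$ is monotone, then $\sF{\cF_\sigma^{C,\theta_0,\mathbf r}}\iso\cF_\sigma^{\widehat C,\widehat\theta_0,\mathbf r}$ for all ranks $\mathbf r$ and all Stokes data $\sigma$.
\end{thm}

\begin{cor}\label{cor:general}
Corollary~\ref{cor:aligned} holds for every monotone pair $(C,\theta_0)$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The proof in \S\ref{sec:both} used only \eqref{eq:monotone}.
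\end{proof}

For $n=2$, the hypothesis of the next lemma is \cite[Condition 11.1]{Ho22}. For larger $n$, it is the pairwise condition stated at the end of that article.

\begin{lemma}
Suppose that $0<\real c_1<\dots<\real c_n$ and that the arguments $\phi_j=\arg c_j$ satisfy $0\leq\phi_1\leq\dots\leq\phi_n<\frac\pi2$. Then $(C,-\frac12\phi_1)$ is monotone.
\end{lemma}
\begin{proof}
The numbers
\[
a_j=|c_j|\cos(\phi_j-\phi_1)=(\real c_j)(\cos\phi_1+\sin\phi_1\tan\phi_j)
\]
are positive and strictly increasing. Hence $-\widehat a_j=\cos^2(\phi_j-\phi_1)/a_j$ is positive and strictly decreasing.
\end{proof}

The arguments in a monotone pair need not be ordered. An example is $C=\{1,\,2-i,\,4+i\}$ with $\theta_0=0$, for which the $\widehat a_j$ are $-1$, $-\frac25$, $-\frac4{17}$.

\section{D-modules of pure Gaussian type}\label{sec:D}

We finally deduce the corollaries. This section follows \cite[\S\S6, 7 and 9]{Ho22} and is included for completeness.

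Let $\kk=\C$ and $\PP=\PP^1(\C)$. A D-module $\cM$ of \emph{pure Gaussian type} $C$ is a meromorphic connection on $\PP$ whose only pole is $\infty$ and whose formal type there is $\bigoplus_j\mathcal E^{-c_jz^2/2}\otimes\mathcal R_j$, with $\mathcal R_j$ regular of rank $r_j$. Its Fourier--Laplace transform $\dF{\cM}$ is the integral transform with kernel $\mathcal E^{-zw}$.

We use the enhanced solution functor $\Sol$ and the notation of \cite{DK16}. For an enhanced ind-sheaf $H$ on $\PP$ and a closed subset $Z$ of $\C$, put $H_Z=\pi^{-1}\underline{\kk}_Z\otimes H$. For a sheaf $\cF$ on $\C\times\R$, extended by zero, put $\cF^{\mathrm E}=\kk_\PP^{\mathrm E}\conv\cF$. Invertible matrices $\sigma_k$, block-triangular as in Section~\ref{sec:gauss}, are \emph{Stokes multipliers} of $\cM$ for $\theta_0$ if, for some $R>0$, there are isomorphisms
\[
\alpha_k\colon\Sol(\cM)_{\Sigma_k}\to(\sM^{\mathrm E})_{\Sigma_k},\qquad\Sigma_k=S_k\cap\{|z|\geq R\},
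\]
with $\alpha_{k+1}\alpha_k^{-1}=\sigma_k$ on $\Sigma_k\cap\Sigma_{k+1}$. We need the following published facts.

\begin{itemize}
\item[(a)] Enhanced ind-sheaves carry a t-structure for which $(L,H)\mapsto\pi^{-1}L\otimes H$ is exact and whose heart contains $\sM^{\mathrm E}$ \cite[\S\S4.3, 4.6, 4.7]{DK16}.
\item[(b)] The functor $e(L)=\kk^{\mathrm E}_\PP\otimes\pi^{-1}L$ is fully faithful \cite[Proposition 4.7.15]{DK16}. For compact $Z\subset\C$ one has canonically $(\sM^{\mathrm E})_Z\iso e(\uV_Z)$, since the exponents are bounded on $Z$.
\item[(c)] One has $\Sol(\cM)\iso\Sol(\cM)_\C$ and $\Sol(\mathcal O)\iso\kk^{\mathrm E}$ \cite[Corollaries 9.4.11, 9.4.12]{DK16}. As $\cM$ is a trivial connection on $\C$, it follows that $\Sol(\cM)_B\iso e(\uV_B)$ for every closed disc $B\subset\C$.
\item[(d)] If $\Sol(\cM)\iso\cF^{\mathrm E}$, then $\Sol(\dF{\cM})\iso(\sF{\cF})^{\mathrm E}$. This is the compatibility of $\Sol$ with integral transforms; see \cite[Theorem 9.4.10]{DK16} and \cite[Theorem 4.17]{KS16}.
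\item[(e)] The module $\dF{\cM}$ is of pure Gaussian type $\widehat C$, with the same ranks $r_j$. This is the formal stationary phase formula; see \cite{Sab08} and \cite[Lemma 1.4]{Sab16}. It says nothing about Stokes multipliers.
\end{itemize}

\begin{lemma}[{cf.\ \cite[Theorem 7.2]{Ho22}}]\label{lem:dictionary}
Stokes multipliers $\sigma$ of $\cM$ are Stokes data, and $\Sol(\cM)\iso\cF^{\mathrm E}$ for $\cF=\cF_\sigma^{C,\theta_0,\mathbf r}$.
\end{lemma}
\begin{proof}
Let $B=\{|z|\leq R\}$ and choose an isomorphism $\beta\colon\Sol(\cM)_B\to e(\uV_B)$. By (b), $\alpha_k\beta^{-1}$ is a constant matrix $g_k$ on the arc $B\cap\Sigma_k$. We normalize $\beta$ so that $g_1=1$. Comparing at the ends of the arcs gives $g_{k+1}=\sigma_kg_k$. Thus $\sigma_4\sigma_3\sigma_2\sigma_1=1$, and the $g_k$ are the matrices of Section~\ref{sec:gauss}.

For large $a$, Lemma~\ref{lem:quotient} gives a map $\uV_{B\times[-a,\infty)}\to\cF_{B\times\R}$ which is $g_k$ in the trivialization over $S_k$. By (b), it induces an isomorphism $e(\uV_B)\iso(\cF^{\mathrm E})_B$. So $\Sol(\cM)$ and $\cF^{\mathrm E}$ have trivializations with the same transition maps on the closed cover $B,\Sigma_1,\dots,\Sigma_4$ of $\C$. By (a) and (c), each of these two objects $H$ lies in the heart and is the kernel of the difference map $\bigoplus_ZH_Z\to\bigoplus_{Z,Z'}H_{Z\cap Z'}$ for this cover. They are therefore isomorphic.
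\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:aligned} and~\ref{cor:general}]
The type of $\dF{\cM}$ is given by (e). Lemma~\ref{lem:dictionary}, fact (d) and Theorem~\ref{thm:general} yield
\[
\Sol(\dF{\cM})\iso\big(\cF_\sigma^{\widehat C,\widehat\theta_0,\mathbf r}\big)^{\mathrm E}.
\]
The trivializations in Definition~\ref{def:gauss} then exhibit $\sigma$ as Stokes multipliers of $\dF{\cM}$ for $\widehat\theta_0$.
\end{proof}

\end{document}
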